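# Cycle classes of the height and Artin strata from a quadric over $\mathbb F_p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Ekedahl–van der Geer formulas for the cycle classes of the height and Artin invariant strata in families of K3 surfaces. Locally, the stratification is pulled back from a quadric over $\mathbb F_p$, on which the Artin strata are unions of rational linear subspaces. The formulas then follow from Bézout's theorem and the Moore determinant. One argument covers odd rank and both types of even rank.

## 1. Introduction

Let $k$ be a perfect field of characteristic $p>2$, and let $S$ be a smooth connected algebraic stack of finite type over $k$. Let $X\to S$ be a family of K3 surfaces marked by a lattice $N\subset \operatorname{Pic}_{X/S}(S)$ of discriminant prime to $p$. Let $H\subset H^2_{dR}(X/S)$ be the orthogonal complement of $N$, of rank $n\ge 3$. Let $L\subset H$ be the Hodge line bundle and put $\lambda=c_1(L)$.

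As in [EG], we assume that the family is *versal*: the Kodaira–Spencer map $T_S\to\operatorname{Hom}(L,L^\perp/L)$ is surjective.

Let $S_h$ be the locus where the formal Brauer group has height at least $h$. Let $A_\sigma$ be the locus of supersingular surfaces of Artin invariant at most $\sigma$. Both carry the reduced structure. For even $n$ the family is *untwisted* or *twisted*, as recalled in §2. Define $r$ and $c=n-1-r$ as follows.

| | $n=2m+1$ | $n=2m$, untwisted | $n=2m$, twisted |
|---|---|---|---|
| $r$ | $m$ | $m$ | $m-1$ |
| $c$ | $m$ | $m-1$ | $m$ |

**Theorem** (Ekedahl–van der Geer). *Every finite height in the family is at most $c$, and every Artin invariant is at most $r$. For $1\le h\le c$ and $1\le\sigma\le r$, the loci $S_h$ and $A_\sigma$ are closed, of pure codimension $h-1$ and $n-1-\sigma$ if nonempty. In $CH^*(S)_{\mathbb Q}$,*

$$[S_h]=\prod_{j=1}^{h-1}(p^j-1)\;\lambda^{h-1},\tag{1}$$

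$$[A_\sigma]=\frac{\prod_{j=r-\sigma+1}^{c}(p^j-1)\ \prod_{j=\sigma+1}^{r}(p^j+1)}{\prod_{j=0}^{c-\sigma}(p^j+1)}\;\lambda^{n-1-\sigma}.\tag{2}$$

*Each coefficient is $\frac12$ times an integral polynomial in $p$.*

The main example is the moduli stack $\mathcal M_d$ of K3 surfaces with a polarization $\xi$ of degree $d$ prime to $p$. The deformation space of a K3 surface is smooth with tangent space $\operatorname{Hom}(H^0(\Omega^2),H^1(\Omega^1))$. The polarization imposes one equation, whose differential is the pairing with $c_1(\xi)$ [De]. As $c_1(\xi)^2=d\neq0$, the stack $\mathcal M_d$ is smooth and versal. Here $n=21$ and $r=c=10$, and (2) reads

$$[A_\sigma]=\frac12\,\frac{(p^{2(11-\sigma)}-1)(p^{2(12-\sigma)}-1)\cdots(p^{20}-1)}{(p+1)(p^2+1)\cdots(p^\sigma+1)}\,\lambda^{20-\sigma}.$$

Together with (1), this is Theorem 1.1 of [EG]. The general statement comprises the three theorems of [EG, §12]; see §7.

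### Earlier work

Van der Geer and Katsura [GK] computed the classes of the height strata. Ogus [O2] studied their scheme structure and singularities.

The classes of all strata were found by Ekedahl and van der Geer [EG]. They apply a Pieri formula on a bundle of complete flags. To push the result down, they analyse the Weyl group elements that occur, and inseparable "shuffle" maps between their strata, separately in the three cases.

Wedhorn and Ziegler [WZ] gave an algorithm for all Shimura varieties of Hodge type, with the spin case as an example. It also passes through a flag bundle, and uses Schubert classes and a Gysin formula on the stack of $G$-zips.

Koskivirta, La Porta and Reppen [KLR] obtain the classes of the finite height strata in odd rank from reduced Hasse invariants. They also show that the closures of the remaining strata are non-normal along their whole boundary.

### What is new

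The formulas are those of [EG]; the contribution is the proof. It uses no flag bundles, Weyl groups, Schubert calculus or classification of zips. There are two main points.

1. Locally there is a smooth map from $S$ to a quadric over $\mathbb F_p$ under which $A_\sigma$ is the preimage of the union of the rational linear spaces $\mathbb P^{\sigma-1}$ on the quadric.
2. On each branch of $A_\sigma$, a natural section of $L^{p^\sigma+1}$ is the $(p-1)$-st power of a Moore determinant. Its divisor is therefore found by counting branches.

We also prove the required description of the height and the Artin invariant, so no result of [EG] is used.

Several ingredients have precedents. The subsheaves $D_i$ and sections $a_i$ below are essentially those of [O2] and [GK], and the $D_i$ form the canonical filtration of [EG]. The chain of lattices in §4 is in the style of [O1]. Sections cutting out the boundary of a stratum are the strata Hasse invariants of [GoK]. The equations in §5 are Lusztig's [Lu]. Comparing strata with a model by means of the Gauss–Manin connection is an idea of [EG, §9]. Lang's map relates zip strata to Deligne–Lusztig strata in [An, §2].

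## 2. Standard facts

The following facts are all we use, apart from basic intersection theory. Statements about $H^2$ pass to the complement of $N$, because classes of line bundles are horizontal and are fixed by the divided Frobenius. "Isotropic" always means totally isotropic.

**(A) De Rham cohomology** [K1, §7], [K2, §§1.4, 2.3]. The bundle $H$ has a perfect symmetric pairing. The Hodge and conjugate filtrations are $L\subset L^\perp\subset H$ and $D\subset D^\perp\subset H$, for isotropic line subbundles $L$ and $D$. The inverse Cartier operator gives an isomorphism
$$D\cong \mathrm{Frob}^*(H/L^\perp)=L^{-p}$$
and a $p$-linear map
$$\varphi:L^\perp/L\to D^\perp/D,\qquad \langle\varphi u,\varphi v\rangle=\langle u,v\rangle^p .$$
The Gauss–Manin connection $\nabla$ respects the pairing and preserves $D$. The sections $\varphi(u)$ are horizontal. The map $L\to (L^\perp/L)\otimes\Omega^1_S$ induced by $\nabla$ is the Kodaira–Spencer map.

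For $n=2m$, take an isotropic subspace $E\supset L$ of dimension $m$ in a geometric fibre of $H$. Define $E'\supset D$ by $E'/D=\varphi(E/L)$. The family is *untwisted* if $\dim E/(E\cap E')$ is even and *twisted* if it is odd. The proof of Proposition 1 shows that this depends neither on $E$ nor on the point.

**(B) The Mazur–Ogus theorem** [BO, 8.26]. At a geometric point $s$, let $M$ be the complement of $N$ in $H^2_{\rm cris}(X_s/W)$. It is a self-dual $W$-lattice with $M/pM=H_s$. The divided Frobenius $\psi=F/p$ is a semilinear isometry of $M[1/p]$. The image of $p\psi M$ in $H_s$ is $D$. The lattice
$$M^1=\{u\in M:\psi u\in M\}$$
is the preimage of $L^\perp$. The image of $\psi M^1$ is $D^\perp$, and $\psi$ induces $\varphi$.

**(C) The invariants** [Ar], [AM], [Il, II.5 and II.7.2]. The surface $X_s$ has height $h\le\infty$ exactly when the least slope of $\psi$ is $-1/h$. If $h=\infty$, twice the Artin invariant is the valuation of the discriminant of $H^2(X_s,\mathbb Z_p(1))=(H^2_{\rm cris})^{\psi=1}$. Since $N$ is unimodular at $p$, we may use $M^{\psi=1}$ instead.

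**(D) Lang's theorem** [K3, 4.1]. A vector bundle with a $p$-linear endomorphism whose linearization is bijective has, étale locally, a basis of fixed vectors. A finite free module over the Witt vectors of an algebraically closed field, with a bijective Frobenius-semilinear endomorphism, also has such a basis.

**(E) Finite quadratic spaces** [Ta, Ch. 11]. Let $V$ be a nondegenerate quadratic space over $\mathbb F_p$ of Witt index $r$ and dimension $2r+e$, so that $e\in\{0,1,2\}$. It has
$$\frac{(p^r-1)(p^{r+e-1}+1)}{p-1}$$
isotropic lines. If $U\subset V$ is isotropic, then $U^\perp/U$ has Witt index $r-\dim U$ and the same $e$. Counting flags gives $\prod_{j=e}^{r+e-1}(p^j+1)$ maximal isotropic subspaces. By Witt's theorem, $O(V)$ permutes them transitively.

If $\dim V=2m$, the isotropic $m$-spaces over an algebraically closed field form two families. Two of them, $E$ and $E'$, lie in the same family exactly when $\dim E/(E\cap E')$ is even. Frobenius preserves the families if $e=0$ and interchanges them if $e=2$.

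## 3. The local model

An *extension of $\varphi$* is a $p$-linear map $\Phi:H\to H$ such that $\langle\Phi u,\Phi v\rangle=\langle u,v\rangle^p$, $\Phi L\subset D$, and $\Phi$ induces $\varphi$ on $L^\perp/L$. Its linearization is an isometry, hence bijective. In particular $\Phi$ takes a generator of $L$ to a generator of $D$.

Extensions exist Zariski locally on any scheme over $S$. Choose generators $x$ of $L$ and $x'$ of $D$. Complete $x'$ to a hyperbolic pair $(x',y')$ as follows: take $y'$ with $\langle x',y'\rangle$ invertible, divide it by this function, and then subtract $\frac12\langle y',y'\rangle x'$. Complete $x$ to a hyperbolic pair $(x,y)$ in the same way. Now put
$$\Phi x=x',\qquad \Phi y=y',\qquad \Phi:\{x,y\}^\perp\cong L^\perp/L\xrightarrow{\ \varphi\ }D^\perp/D\cong\{x',y'\}^\perp .\tag{3}$$

For a quadratic space $V$ over $\mathbb F_p$, let $\mathbb P(V)$ be the space of lines in $V\otimes\bar k$. Let $Q\subset \mathbb P(V)$ be the quadric of isotropic lines.

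**Proposition 1.** *The stack $S_{\bar k}$ has a smooth cover by schemes $S'$, called charts, each carrying an extension $\Phi$ and an isometry*
$$(H,\Phi)\cong(V\otimes_{\mathbb F_p}\mathcal O_{S'},\,1\otimes\mathrm{Frob})$$
*such that the map $f:S'\to Q$ defined by the line $L$ is smooth. The space $V$ has Witt index $r$.*

*Proof.* Pass to a smooth atlas over $\bar k$ and fix a closed point $s$. Call a section $u$ *stationary* if $\nabla u$ vanishes at $s$. Every vector of $H_s$ or $D_s$ extends to a stationary local section of $H$ or $D$ respectively. Indeed, if $\nabla u=\sum u_j\,dt_j$ in coordinates centred at $s$, then $u-\sum t_ju_j$ is stationary.

In the construction above, start with stationary $x'$ and $y'$. Pairings of stationary sections have zero differential at $s$, so $y'$ is still stationary after the two corrections.

We claim that $\Phi u$ is stationary for every section $u$. Since $\nabla\Phi(gu)=g^p\nabla\Phi u$ for functions $g$, it suffices to treat $u\in\{x,y\}^\perp$. By (A), $\nabla\Phi u$ lies in $D\otimes\Omega^1$. Moreover $\langle\nabla\Phi u,y'\rangle=-\langle\Phi u,\nabla y'\rangle$ vanishes at $s$. As $y'$ pairs perfectly with $D$, the claim follows.

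By (D), on a connected étale neighbourhood of $s$ we have $H=V\otimes\mathcal O$ with $V=\ker(\Phi-1)$. The pairing on $V$ takes values in $\mathbb F_p$. By the claim, all elements of $V$ are stationary. Thus $\nabla$ agrees at $s$ with the trivial connection on $V\otimes \mathcal O$, and
$$df_s:T_sS'\to T_{f(s)}Q=\operatorname{Hom}(L,L^\perp/L)_s$$
is the Kodaira–Spencer map. It is surjective, so $f$ is smooth near $s$.

For $n=2m+1$, the Witt index of $V$ is $m$. For $n=2m$, the space $E'$ in (A) is $\Phi E$. By (E), every point of the chart is untwisted if $V$ has Witt index $m$, and twisted if it has Witt index $m-1$. So the type is independent of $E$ and locally constant, hence constant on $S$. ∎

Given an extension $\Phi$ and a generator $x$ of $L$, we put
$$D_i=\operatorname{span}(\Phi x,\dots,\Phi^ix)\subset H .$$
Thus $D_0=0$ and $D_1=D$, and $D_{i+1}$ is spanned by $D$ and $\Phi D_i$.

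## 4. The height and the Artin invariant

**Proposition 2.** *Let $\Phi$ be an extension of $\varphi$ at a geometric point $s$, and let $x$ span $L_s$. The height of $X_s$ is the least $h\ge1$ with $\langle x,\Phi^hx\rangle\ne0$. If there is no such $h$, then $X_s$ is supersingular, with Artin invariant $\dim\operatorname{span}(x,\Phi x,\Phi^2x,\dots)$.*

*Proof.* Put $M_i=p(M+\psi M+\dots+\psi^iM)$. By (B), $M_0$ and $M_1$ are the preimages of $D_0$ and $D_1$ in $M$. Suppose that $M_i$ is the preimage of $D_i$ and that $D_i\subset L^\perp$. Then $M_i\subset M^1$, and (B) shows that $M_{i+1}=M_1+\psi M_i$ is the preimage of $D+\Phi D_i=D_{i+1}$.

Suppose first that the least $h$ in the statement exists. Then
$$M_{h-1}\subset M^1,\qquad M_h\subset M,\qquad M_h\not\subset M^1 .$$
Let $T=p\psi^h$. Since $M_h=M_{h-1}+TM$, we have $TM\subset M$ and $TM\not\subset M^1$. On the other hand,
$$TM^1\subset p\psi^{h-1}M\subset M_{h-1}\subset M^1 .$$
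So $T$ preserves $M$ and acts bijectively on the line $M/M^1$. Its slopes are therefore nonnegative and not all positive. Hence the least slope of $\psi$ is $-1/h$, and the height is $h$.

Suppose now that no such $h$ exists, and let $\sigma$ be the dimension in the statement. Since $\Phi$ is bijective, $\dim D_i=\sigma$ for large $i$. So $\Lambda=\sum_{i\ge0}\psi^iM$ is a lattice, and $\Lambda/M$ has length $\sigma$. We have $\psi\Lambda\subset\Lambda$, with equality because $\psi$ is an isometry. Hence all slopes of $\psi$ are zero, and $X_s$ is supersingular.

The dual lattice $\Lambda^\vee=\bigcap_{i\ge0}\psi^iM$ lies in $M$, contains $M^{\psi=1}$, and satisfies $\psi\Lambda^\vee=\Lambda^\vee$. By (D), it equals $M^{\psi=1}\otimes W$. Its discriminant has valuation $\operatorname{length}(\Lambda/\Lambda^\vee)=2\sigma$. ∎

## 5. The quadric

Let $V$ have dimension $n$ and Witt index $r$, and write $\Phi=1\otimes\mathrm{Frob}$. The form
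$$q_j(x)=\langle x,\Phi^jx\rangle$$
has degree $p^j+1$. Let $Y_i\subset\mathbb P(V)$ be the subscheme $q_0=\dots=q_{i-1}=0$, so that $Y_1=Q$. For $\sigma\le r$, let $B_\sigma$ be the reduced union of the spaces $\mathbb P(U)$, where $U\subset V$ runs over the isotropic $\mathbb F_p$-subspaces of dimension $\sigma$.

For a geometric point $x$, the spaces $E_i=\operatorname{span}(x,\dots,\Phi^{i-1}x)$ grow strictly until they become $\Phi$-stable. By (D), the last one is the smallest $\mathbb F_p$-rational subspace containing $x$. Since $\langle\Phi^ax,\Phi^{a+j}x\rangle=q_j(x)^{p^a}$, we have $x\in Y_i$ exactly when $E_i$ is isotropic. Hence all $q_j(x)$ vanish exactly when $x\in B_r$, and
$$x\in Y_i\setminus B_r\ \Longrightarrow\ x,\Phi x,\dots,\Phi^ix\ \text{ are linearly independent.}\tag{4}$$

Proposition 2 now shows that Artin invariants are at most $r$, and that on each chart
$$S_h=f^{-1}(Y_h),\qquad A_\sigma=f^{-1}(B_\sigma)\tag{5}$$
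as sets. The second equality holds for schemes too, because $f$ is smooth.

**Proposition 3.**

*(a) For $1\le i\le c$, the scheme $Y_i$ is reduced and of pure codimension $i-1$ in $Q$.*

*(b) The scheme $Y_{c+1}$ has support $B_r$, and as cycles*
$$[Y_{c+1}]=\mu\,[B_r],\qquad \mu=\prod_{j=0}^{c-r}(p^j+1).$$

*Proof.* (a) We have $dq_0=2\langle dx,x\rangle$ and $dq_j=\langle dx,\Phi^jx\rangle$ for $j>0$. By (4), $Y_i\setminus B_r$ is smooth of codimension $i$ in $\mathbb P(V)$. Every component of $Y_i$ has dimension at least $n-1-i\ge r>\dim B_r$. So $Y_i$ is a generically reduced complete intersection, and is therefore reduced.

(b) Suppose that $x\in Y_{c+1}\setminus B_r$. By (4), $E=E_{c+1}$ is isotropic of dimension $n-r$, and $E\cap\Phi E$ has codimension one in $E$. The first property forces $n=2r$. The second then says that $\Phi$ interchanges the two families of isotropic $r$-spaces, contrary to (E).

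So $Y_{c+1}$ has support $B_r$, which has codimension $c+1$ in $\mathbb P(V)$. By Bézout's theorem its degree is $\prod_{j=0}^c(p^j+1)$. By (E), its components are $\prod_{j=c-r+1}^{c}(p^j+1)$ linear spaces. They all have the same multiplicity, because $O(V)$ preserves the $q_j$ and permutes the components transitively. Dividing gives $\mu$. ∎

With (5), this proves the assertions of the theorem about closedness, codimension and the bound on the height. It also shows that $S_h$ and $A_\sigma$ are the closures of the loci where the height is exactly $h$ and the Artin invariant is exactly $\sigma$.

## 6. The cycle classes

We use the following rule. Let $Z$ be reduced and of pure dimension, and let $b$ trivialize a line bundle $\mathcal L$ on a dense open part of $Z$. Then $c_1(\mathcal L)\cap[Z]$ is represented by $\operatorname{div}b$, the sum of the divisors of $b$ on the components of $Z$. Formation of this cycle commutes with smooth pullback and with extension to $\bar k$, so it can be computed on charts. See [Fu, §§1.7, 2.5], and [Kr] for stacks.

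### Removing the choice of $\Phi$

On a scheme over $S$ with an extension $\Phi$, consider the surjection
$$\theta_i:\ L^{-p^i}\cong D^{p^{i-1}}\longrightarrow D_i/D_{i-1},\qquad u^{\otimes p^{i-1}}\longmapsto\Phi^{i-1}u,$$
where $u$ is a local generator of $D$.

**Lemma 4.** *If $D_{i-1}\subset L^\perp$, then $D_1,\dots,D_i$ and $\theta_i$ do not depend on $\Phi$.*

*Proof.* Let $\Psi$ be another extension. It suffices to show that $\Psi^ju\equiv\Phi^ju \pmod{D_j}$ for $0\le j<i$. This is clear for $j=0$. If it holds for $j-1$, then $\Psi^{j-1}u\in D_j\subset L^\perp$. On $L^\perp$ the maps $\Psi$ and $\Phi$ agree modulo $D$. Hence
$$\Psi^ju\equiv\Phi\Psi^{j-1}u\equiv\Phi^ju\pmod{D_j}.\qquad∎$$

It follows that the local conditions $D_{i-1}\subset L^\perp$ define a closed substack $Z_i\subset S$, and that $\theta_i$ is globally defined on $Z_i$. On a chart, $Z_i$ is the scheme $f^{-1}(Y_i)$.

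### The height strata and the supersingular locus

On $Z_i$, the composite
$$a_i:\ L^{-p^i}\xrightarrow{\ \theta_i\ }D_i/D_{i-1}\longrightarrow H/L^\perp=L^{-1}$$
is a section of $L^{p^i-1}$ with zero scheme $Z_{i+1}$. For $i\le c$, Proposition 3 and (5) show that $Z_i=S_i$ and that $Z_{i+1}$ has pure codimension one in $Z_i$. Therefore
$$[Z_{i+1}]=(p^i-1)\,\lambda\,[Z_i]\qquad(1\le i\le c).$$
Since $Z_1=S$, this proves (1). Proposition 3(b) gives $[Z_{c+1}]=\mu[A_r]$, so
$$[A_r]=\frac1\mu\prod_{j=1}^c(p^j-1)\,\lambda^c .\tag{6}$$
This is (2) for $\sigma=r$.

### The Artin strata

Let $2\le\sigma\le r$. On a chart, $A_\sigma$ is the union of the smooth branches $f^{-1}\mathbb P(U)$, with $U\subset V$ isotropic of dimension $\sigma$. No two branches share a component.

Fix $U$, and let $x_1,\dots,x_\sigma$ be coordinates with respect to an $\mathbb F_p$-basis of $U$. Consider the Moore determinant
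$$\Delta=\det(x,\Phi x,\dots,\Phi^{\sigma-1}x)=\det\big(x_j^{p^{i-1}}\big)_{1\le i,j\le\sigma}.$$
It is a nonzero form that vanishes on every rational hyperplane of $\mathbb P(U)$. Its degree $1+p+\dots+p^{\sigma-1}$ equals the number of these hyperplanes. Hence
$$\operatorname{div}\Delta=\sum_{U'\subset U,\ \dim U'=\sigma-1}[\mathbb P(U')].\tag{7}$$

Where $\Delta\ne0$, both $(x,\dots,\Phi^{\sigma-1}x)$ and $(\Phi x,\dots,\Phi^\sigma x)$ are bases of $U\otimes\mathcal O$, with determinants $\Delta$ and $\Delta^p$. So $D_\sigma=L\oplus D_{\sigma-1}$ on $A_\sigma\setminus A_{\sigma-1}$. By Lemma 4, we obtain on this locus a global isomorphism
$$b_\sigma:\ L^{-p^\sigma}\xrightarrow{\ \theta_\sigma\ }D_\sigma/D_{\sigma-1}\cong L,$$
that is, a trivialization of $L^{p^\sigma+1}$.

To find its divisor, use the local generators $x$ of $L$ and $\Phi x$ of $D$. They remain generators along $A_{\sigma-1}$. In these terms, $b_\sigma$ is the coefficient of $x$ when $\Phi^\sigma x$ is written in the basis $x,\dots,\Phi^{\sigma-1}x$. By Cramer's rule,
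$$b_\sigma=\pm\Delta^p/\Delta=\pm\Delta^{p-1}.$$

By (7) and the smoothness of $f$, the section $b_\sigma$ vanishes to order $p-1$ along each divisor $f^{-1}\mathbb P(U')$ of the branch $f^{-1}\mathbb P(U)$. For a fixed $U'$, the spaces $U\supset U'$ correspond to the isotropic lines of $U'^\perp/U'$. By (E), their number is
$$\frac{(p^{r-\sigma+1}-1)(p^{c-\sigma+1}+1)}{p-1}.$$
Summing over the branches gives
$$(p^\sigma+1)\,\lambda\,[A_\sigma]=[\operatorname{div}b_\sigma]=(p^{r-\sigma+1}-1)(p^{c-\sigma+1}+1)\,[A_{\sigma-1}].\tag{8}$$
Formula (2) follows from (6) and (8) by descending induction on $\sigma$.

## 7. The coefficients

It remains to check that the coefficient in (2) lies in $\frac12\mathbb Z[p]$. For $n=2m+1$ it is
$$C=\frac12\,\frac{\prod_{j=m-\sigma+1}^m(p^{2j}-1)}{\prod_{j=1}^\sigma(p^j+1)}=\frac12\binom m\sigma_{p^2}\prod_{j=1}^\sigma(p^j-1),$$
and the Gaussian binomial coefficient is an integral polynomial.

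For $n=2m$, put $\varepsilon=1$ in the untwisted case and $\varepsilon=-1$ in the twisted case. The coefficient is then
$$\frac{p^{m-\sigma}+\varepsilon}{p^m-\varepsilon}\,C=\frac{p^{m-\sigma}(p^\sigma+1)\,C}{p^m-\varepsilon}-C .$$
The identity $(p^{2\sigma}-1)\binom m\sigma_{p^2}=(p^{2m}-1)\binom{m-1}{\sigma-1}_{p^2}$ shows that $p^m-\varepsilon$ divides $2(p^\sigma+1)C$ as a polynomial. This completes the proof of the theorem. ∎

**Comparison with [EG].** In the notation of that paper, $S_h=\overline{\mathcal V}_{w_h}$ and $A_{m+1-t}=\overline{\mathcal V}_{w_{m+t}}$. Substituting the three columns of the table into (1) and (2) gives the three theorems of [EG, §12]. The two strata stated there to be empty are those of height $m$ in the untwisted case and of Artin invariant $m$ in the twisted case. They are excluded here by the bounds $h\le c$ and $\sigma\le r$.

One misprint should be noted. In the arXiv version of [EG], part ii) of the twisted theorem gives the coefficient of $\lambda^{m-1}$ as $(p-1)\cdots(p^m-1)$. By (1), the product should end at $p^{m-1}-1$. For $m=2$, for instance, this stratum is the zero divisor of the Hasse invariant, of class $(p-1)\lambda$.
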